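\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage[paper=a4paper, margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\rec}{\operatorname{rec}}

\title{Projected Brion's theorem by adding rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

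\begin{document}

\begin{abstract}
    We give a short proof of the projected Brion theorem of Dupraz and Monin. The theorem
    says that the vertex terms of Brion's formula can be pushed forward along a lattice
    projection once they are summed over contracted classes. We show that the sum over a
    class is a sum of transforms of polyhedra, each obtained from the given one by adding
    rays that the projection does not kill. Each of these transforms has a pushforward, so
    there are no poles to cancel. The argument uses only textbook facts about polyhedra,
    and Brion's theorem is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

Let $P \subseteq \R^n$ be a pointed rational polyhedron with vertex set $V(P)$, and let
$\varsigma(P; \vec x)$ be the rational function represented by the series
\[
    \sigma(P; \vec x) = \sum_{\vec a \in P \cap \Z^n} \vec x^{\vec a}.
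\]
For $S \subseteq V(P)$ put
\[
    \psi_S := \sum_{v \in S} \varsigma(K_v; \vec x),
\]
where $K_v$ is the tangent cone of $P$ at $v$. In this notation Brion's theorem
\cite{Bri88, BP99} reads $\varsigma(P; \vec x) = \psi_{V(P)}$.

A linear map $\pi\colon \R^n \to \R^m$ with $\pi(\Z^n) \subseteq \Z^m$ gives a substitution
$\pi_*\colon \vec x^{\vec a} \mapsto \vec y^{\pi(\vec a)}$. A single vertex term may fail to
survive it, since an edge with direction $\vec u \in \ker \pi$ can put the factor
$1 - \vec x^{\vec u}$ into the denominator. Dupraz and Monin \cite{DM26} call such edges
\emph{contracted}, and they call the connected components of the graph of bounded contracted
edges on $V(P)$ the \emph{contracted classes}. Their main theorem, stated in full as
Theorem~\ref{thm:main} below, assumes that every contracted edge is bounded. It asserts that
$\pi_*(\psi_S)$ then exists for each class $S$, and that
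\[
    \pi_*\varsigma(P; \vec x) = \sum_S \pi_*(\psi_S).
\]

We derive this from a formula for $\psi_S$ in which the contracted directions never reach a
denominator. The starting point is that, for a rational polyhedron $Q$ and a nonzero lattice
vector $\vec u$,
\begin{equation}\label{eq:split}
    \varsigma(Q; \vec x)
    = \varsigma(Q + \R_{\geq 0}\vec u; \vec x) + \varsigma(Q - \R_{\geq 0}\vec u; \vec x).
\end{equation}
Apply this successively to the directions $\vec u_1, \dots, \vec u_k$ of the edges leaving
$S$. It splits $P$ into the polyhedra
$P_\eps = P + \Cone(\eps_1 \vec u_1, \dots, \eps_k \vec u_k)$, one for each choice of signs.
Adding these rays destroys every edge between $S$ and the other vertices. The graph of a
polyhedron is connected, so either all the vertices of $P_\eps$ lie in $S$ or none does. This
gives
\begin{equation}\label{eq:formula}
    \psi_S = \sum_{\eps \,:\, V(P_\eps) \cap S \neq \emptyset} \varsigma(P_\eps; \vec x),
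\end{equation}
and each term on the right has denominator $\prod_i (1 - \vec x^{\vec u_i})$
(Proposition~\ref{prop:formula}). When $S$ is a contracted class, $\pi$ kills none of the
$\vec u_i$, and the theorem follows. Splitting along all edge directions instead proves
Brion's theorem (Corollary~\ref{cor:brion}), so we do not need to assume it.

\subsection*{Related work}

The proof in \cite{DM26} works by cancelling poles. It quotes Brion's theorem, locates the
poles of the vertex terms by triangulation \cite[Lemma 2.6]{DM26}, shows that they cancel
across each edge \cite[Lemma 3.7]{DM26}, and concludes by unique factorization. The
cancellation is deduced from a comparison theorem for pushforwards of series
\cite[Theorem 2.2]{DM26}, which rests on Krull's intersection theorem. None of these tools is
used here. We do follow \cite[Remark 2.3]{DM26} in the last paragraph of the proof, where
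the rational function is matched with the fibre counts.

Before \cite{DM26}, Berline and Vergne \cite[Theorem 58]{BV12} had grouped vertex terms into
holomorphic sums in the case of simple polytopes. Peterson \cite{Pet25} treats all polytopes
by a different decomposition, an alternating sum over chains of faces, and uses the local
Euler--Maclaurin formula to prove regularity in the lattice setting.

The ingredients of our argument are classical. Identity \eqref{eq:split} comes from
convolving $\mathbf 1_Q$ with
$\mathbf 1_{\{0\}} = \mathbf 1_{\R_{\geq 0}\vec u} + \mathbf 1_{\R_{\leq 0}\vec u}
- \mathbf 1_{\R\vec u}$ in the algebra of convex chains \cite{PK92}. Reversing a ray modulo
polyhedra with lines is also what relates Brion's formula to the Lawrence--Varchenko
decomposition, see \cite{Haa03, BHS09}. Dually, our splitting cuts the normal fan of $P$ by
the hyperplanes $\vec u_i^\perp$, so the proof of Corollary~\ref{cor:brion} is a primal
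version of the duality argument that goes back to \cite{Bri88}, see \cite{BP99, BHS09}. The
contribution of this note is to cut only along the edges leaving $S$, which yields
\eqref{eq:formula}.

\section{Polyhedra and their transforms}

\subsection{Polyhedra}

All polyhedra are nonempty. For $v \in Q$ we write $K_v(Q) := v + \R_{\geq 0}(Q - v)$, and we
abbreviate $K_v(P)$ to $K_v$. We use the following standard facts, see
\cite[Chapters 7 and 8]{Sch86} and \cite[Theorems 18.5 and 19.1]{Roc70}.

\begin{enumerate}[label=(P\arabic*)]
    \item\label{P1} The rational polyhedra are exactly the sets
    $B + \Cone(\vec w_1, \dots, \vec w_k)$, with $B$ a rational polytope and
    $\vec w_i \in \Z^n \setminus \{0\}$.
    \item\label{P2} A polyhedron $Q$ has a vertex if and only if it contains no line, and is
    then called \emph{pointed}. A pointed $Q$ is the sum of $\Conv V(Q)$ and the cone
    generated by the directions of its unbounded edges.
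    \item\label{P3} A point $v \in Q$ is a vertex if and only if $K_v(Q)$ contains no line.
    \item\label{P4} Any two vertices of a polyhedron are joined by a path of bounded edges.
\end{enumerate}
The last fact is the simplex method: take a linear functional minimized only at the second
vertex, and follow edges along which it decreases.

\subsection{Integer-point transforms}

Let $\K$ be any field. The formal series $\sum_{\vec a \in \Z^n} f_{\vec a} \vec x^{\vec a}$
with coefficients in $\K$ form a module over the Laurent polynomial ring
$\K[\vec x^{\pm 1}]$. A series $f$ is \emph{summable} if $qf = p$ for Laurent polynomials $p$
and $q \neq 0$, and $p/q \in \K(\vec x)$ is then \emph{the rational function of $f$}. It does
not depend on the choice of $q$, because $q'f = p'$ implies $q'p = qp'$. Passing to a common
$q$ shows that it depends linearly on $f$.

The next lemma is well known (compare \cite[Lemma 2.6]{DM26}). We give a direct proof.

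\begin{lemma}\label{lem:denominator}
    Let $Q = B + \Cone(\vec w_1, \dots, \vec w_k)$, with $B$ a polytope and
    $\vec w_i \in \Z^n$. Then $\prod_i (1 - \vec x^{\vec w_i}) \cdot \sigma(Q; \vec x)$ is a
    Laurent polynomial.
\end{lemma}

\begin{proof}
    With $\vec w_I := \sum_{i \in I} \vec w_i$, the coefficient of $\vec x^{\vec a}$ in this
    product is
    \[
        \sum_{I \subseteq \{1, \dots, k\}} (-1)^{|I|}\, \mathbf 1_Q(\vec a - \vec w_I).
    \]
    It vanishes for $\vec a \notin Q$, as $Q + \vec w_I \subseteq Q$. Describe $Q$ by
    finitely many linear inequalities $\ell_j \geq c_j$, so that $\ell_j(\vec w_i) \geq 0$
    for all $i, j$. Choose $N > 0$ with
    $N \ell_j(\vec w_i) \geq \ell_j(\vec w_1 + \dots + \vec w_k)$ whenever
    $\ell_j(\vec w_i) > 0$.

    Suppose that $\vec a - N\vec w_i \in Q$ for some $i$. An inequality with
    $\ell_j(\vec w_i) > 0$ holds at all the points $\vec a - \vec w_I$, because
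    $\ell_j(\vec a - \vec w_I) \geq \ell_j(\vec a - N \vec w_i) \geq c_j$. The other
    inequalities are invariant under translation by $\vec w_i$. Hence, for $i \notin I$, the
    terms indexed by $I$ and $I \cup \{i\}$ cancel, and the coefficient is again $0$. The
    product is therefore supported in the bounded set $B + \sum_i [0, N]\,\vec w_i$.
\end{proof}

By \ref{P1} and Lemma~\ref{lem:denominator}, the series $\sigma(Q; \vec x)$ is summable for
every rational polyhedron $Q$. We denote its rational function by $\varsigma(Q; \vec x)$. If
$Q$ contains a line, it is invariant under some nonzero $\vec u \in \Z^n$. Then
$(1 - \vec x^{\vec u})\,\sigma(Q; \vec x) = 0$, and so $\varsigma(Q; \vec x) = 0$.

Fix a linear map $\pi\colon \R^n \to \R^m$ with $\pi(\Z^n) \subseteq \Z^m$. The ring
homomorphism $\pi_*\colon \K[\vec x^{\pm 1}] \to \K[\vec y^{\pm 1}]$ given by
$\vec x^{\vec a} \mapsto \vec y^{\pi(\vec a)}$ extends to a homomorphism from
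\[
    \K[\vec x^{\pm 1}]_{\ker \pi_*}
    = \{p/q : p, q \in \K[\vec x^{\pm 1}],\ \pi_*(q) \neq 0\}
\]
to $\K(\vec y)$. As $\K[\vec y^{\pm 1}]$ is a domain, a product of binomials
$1 - \vec x^{\vec u}$ with $\pi(\vec u) \neq 0$ is an admissible denominator $q$.

\section{Projected Brion's theorem}

Throughout this section $P \subseteq \R^n$ is a pointed rational polyhedron.

\begin{definition}[{\cite[Definition 3.2]{DM26}}]
    An edge of $P$ is \emph{contracted} if its direction lies in $\ker \pi$. Two vertices
    belong to the same \emph{contracted class} if a path of contracted edges joins them.
\end{definition}

\begin{theorem}[{Dupraz--Monin \cite[Theorem 3.4]{DM26}}]\label{thm:main}
    Assume that every contracted edge of $P$ is bounded. Then
    $\psi_S = \sum_{v \in S} \varsigma(K_v; \vec x)$ lies in
    $\K[\vec x^{\pm 1}]_{\ker \pi_*}$ for each contracted class $S$. So does
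    $\varsigma(P; \vec x)$, and
    \[
        \pi_*\varsigma(P; \vec x) = \sum_S \pi_*(\psi_S),
    \]
    where $S$ runs over the contracted classes. If in addition the recession cone $\rec(P)$
    meets $\ker \pi$ only in $0$, then both sides equal the rational function of the series
    \[
        \sigma_\pi(P; \vec y)
        := \sum_{\vec b \in \Z^m} \#\bigl(P \cap \pi^{-1}(\vec b) \cap \Z^n\bigr)\,
        \vec y^{\vec b}.
    \]
\end{theorem}

The proof needs two lemmas on adding rays. Given nonzero vectors
$\vec u_1, \dots, \vec u_k \in \Z^n$ and signs $\eps \in \{\pm 1\}^k$, set
\[
    C_\eps := \Cone(\eps_1 \vec u_1, \dots, \eps_k \vec u_k),
    \qquad P_\eps := P + C_\eps.
\]
For $k = 0$ there is a single $\eps$, and $C_\eps = \{0\}$.

\begin{lemma}\label{lem:split}
    Every rational polyhedron $Q$ satisfies
    $\varsigma(Q; \vec x) = \sum_\eps \varsigma(Q + C_\eps; \vec x)$.
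\end{lemma}

\begin{proof}
    The polyhedra $Q + \R_{\geq 0}\vec u_1$ and $Q - \R_{\geq 0}\vec u_1$ have intersection
    $Q$, by convexity. Their union is $Q + \R \vec u_1$, which contains a line.
    Inclusion--exclusion gives \eqref{eq:split} for $\vec u_1$. Repeat with
    $\vec u_2, \dots, \vec u_k$.
\end{proof}

\begin{lemma}\label{lem:faces}
    Suppose that $P_\eps$ is pointed. Then every vertex of $P_\eps$ is a vertex of $P$, and
    every edge of $P_\eps$ is either a ray with direction $\eps_i \vec u_i$ for some $i$, or
    an edge of $P$ parallel to none of the $\vec u_i$.
\end{lemma}

\begin{proof}
    Let $F$ be a vertex or an edge of $P_\eps$, and let $\ell$ be a linear functional whose
    set of minimizers on $P_\eps$ is $F$. Then $\ell(\eps_i \vec u_i) \geq 0$ for all $i$. If
    equality holds for some $i$, then $F + \R_{\geq 0}\,\eps_i \vec u_i \subseteq F$, so $F$
    is a ray with that direction. Otherwise $\ell$ is positive on $C_\eps \setminus \{0\}$,
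    so $F$ is the face of $P$ on which $\ell$ is minimal. In this case no $\vec u_i$ is
    parallel to $F$, since $\ell$ is constant on $F$.
\end{proof}

Now apply Lemma~\ref{lem:split} to the cone $K_v$ at a vertex $v$ of $P$. The convex cone
generated by $(P - v) + C_\eps$ is $\R_{\geq 0}(P - v) + C_\eps$, which means that
$K_v + C_\eps = K_v(P_\eps)$. By \ref{P3}, this contains a line, and so contributes $0$,
unless $v$ is a vertex of $P_\eps$. For every $S \subseteq V(P)$ we obtain
\begin{equation}\label{eq:regroup}
    \psi_S = \sum_\eps \ \sum_{v \in S \cap V(P_\eps)} \varsigma\bigl(K_v(P_\eps); \vec x\bigr).
\end{equation}
We use this identity twice, with different choices of the $\vec u_i$.

\begin{corollary}[Brion's theorem]\label{cor:brion}
    Every pointed rational polyhedron $P$ satisfies
    $\varsigma(P; \vec x) = \sum_{v \in V(P)} \varsigma(K_v; \vec x)$.
\end{corollary}

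\begin{proof}
    Take $S = V(P)$, and let the $\vec u_i$ be the directions of all edges of $P$. By
    Lemma~\ref{lem:faces}, a pointed $P_\eps$ has no bounded edge. By \ref{P4} and \ref{P2}
    it then has a single vertex $v$, which lies in $S$, and it equals $K_v(P_\eps)$. So the
    inner sum in \eqref{eq:regroup} is $\varsigma(P_\eps; \vec x)$. The same is true if
    $P_\eps$ is not pointed, as both are $0$. Lemma~\ref{lem:split} for $Q = P$ finishes the
    proof.
\end{proof}

Say that an edge of $P$ \emph{leaves} a set $S \subseteq V(P)$ if it contains exactly one
point of $S$. In particular, an unbounded edge with its vertex in $S$ leaves $S$.

\begin{proposition}\label{prop:formula}
    Let $S \subseteq V(P)$, and suppose that every edge leaving $S$ is parallel to one of
    $\vec u_1, \dots, \vec u_k$. Then
    \[
        \psi_S = \sum_{\eps \,:\, V(P_\eps) \cap S \neq \emptyset} \varsigma(P_\eps; \vec x),
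    \]
    and each summand becomes a Laurent polynomial after multiplication by
    $\prod_i (1 - \vec x^{\vec u_i})$.
\end{proposition}

\begin{proof}
    Only the $P_\eps$ with a vertex in $S$ contribute to \eqref{eq:regroup}. Fix one of them.
    By Lemma~\ref{lem:faces} and the hypothesis, an edge of $P_\eps$ at a vertex in $S$ is
    either a ray with direction $\eps_i \vec u_i$, or an edge of $P$ that does not leave $S$.
    In the second case it is a segment with both endpoints in $S$. Hence
    $V(P_\eps) \subseteq S$ by \ref{P4}, and the inner sum in \eqref{eq:regroup} is
    $\varsigma(P_\eps; \vec x)$ by Corollary~\ref{cor:brion}. This proves the formula.

    It also follows that each unbounded edge of $P_\eps$ has one of the directions
    $\eps_i \vec u_i$, so that $P_\eps = \Conv V(P_\eps) + C_\eps$ by \ref{P2}. The last
    claim is now Lemma~\ref{lem:denominator}, because $1 - \vec x^{-\vec u_i}$ and
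    $1 - \vec x^{\vec u_i}$ differ by the unit $-\vec x^{-\vec u_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $S$ be a contracted class, and let $\vec u_1, \dots, \vec u_k$ be lattice directions
    of the edges leaving $S$. Such an edge is unbounded or joins two different classes, so
    $\pi(\vec u_i) \neq 0$ for all $i$. By Proposition~\ref{prop:formula},
    $\psi_S \in \K[\vec x^{\pm 1}]_{\ker \pi_*}$. Corollary~\ref{cor:brion} gives
    $\varsigma(P; \vec x) = \sum_S \psi_S$, and we apply $\pi_*$ to this sum.

    Finally, let $\rec(P) \cap \ker \pi = \{0\}$, so that $P$ has bounded fibres. Write $P$
    as in \ref{P1} and put $q := \prod_i (1 - \vec x^{\vec w_i})$. The $\vec w_i$ are nonzero
    vectors of $\rec(P)$, so $\pi_*(q) \neq 0$. By Lemma~\ref{lem:denominator},
    $p := q \cdot \sigma(P; \vec x)$ is a Laurent polynomial. Summing the coefficients of this
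    identity over each fibre of $\pi$ gives
    $\pi_*(p) = \pi_*(q) \cdot \sigma_\pi(P; \vec y)$. Thus $\sigma_\pi(P; \vec y)$ is
    summable, with rational function $\pi_*(p)/\pi_*(q) = \pi_*\varsigma(P; \vec x)$.
\end{proof}

\begin{example}
    Let $P = \Conv\{(0,0), (0,1), (1,0)\}$ and $\pi(a_1, a_2) = a_1$. The classes are
    $S = \{(0,0), (0,1)\}$ and $S' = \{(1,0)\}$, and the edges between them have directions
    $\vec u_1 = (1,0)$ and $\vec u_2 = (1,-1)$. The four polyhedra $P_\eps$ are as follows.
    \[
        \renewcommand{\arraystretch}{1.25}
        \begin{array}{c|l|l|c}
            \eps & P_\eps & V(P_\eps) & (1-y)^2\, \pi_*\varsigma(P_\eps; \vec x) \\ \hline
            (+,+) & a_1 \geq 0,\ a_2 \leq 1,\ a_1 + a_2 \geq 0 & (0,0),\ (0,1) & 2 - y \\
            (+,-) & a_2 \geq 0,\ a_1 + a_2 \geq 0 & (0,0) & -y \\
            (-,+) & a_2 \leq 1,\ a_1 + a_2 \leq 1 & (0,1) & -y \\
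            (-,-) & a_2 \geq 0,\ a_1 + a_2 \leq 1 & (1,0) & y^3
        \end{array}
    \]
    The first three rows belong to $S$ and the last to $S'$. The contracted edge survives
    only in the first row, where it is bounded and so causes no pole. We get
    \[
        \pi_*(\psi_S) + \pi_*(\psi_{S'})
        = \frac{2 - 3y}{(1-y)^2} + \frac{y^3}{(1-y)^2} = 2 + y,
    \]
    which matches the fibre counts $2$ and $1$.
\end{example}

\begin{remark}[Twisted pushforwards]
    Proposition~\ref{prop:formula} does not mention $\pi$, so it also covers the twisted maps
    $\vec x^{\vec a} \mapsto \theta(\vec a)\, \vec y^{\pi(\vec a)}$ of
    \cite[Remark 3.10]{DM26}, where $\theta\colon \Z^n \to \K^\times$ is a homomorphism. Call
    an edge with primitive direction $\vec u$ contracted when the twisted map kills
    $1 - \vec x^{\vec u}$. The proof of Theorem~\ref{thm:main} then applies unchanged, with
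    the $\vec u_i$ primitive and with lattice points counted with weight $\theta$.
\end{remark}

\end{document}
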